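\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\p{\partial}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{An inverse problem for ideal magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth compressible flow of an ideal plasma is determined, throughout a causal diamond, by its response to small forces applied and observed near one world line. The density, velocity and entropy are recovered exactly, and the magnetic field up to an unavoidable sign. We assume that the equation of state is convex and that the sound speed differs from the Alfv\'en speed. Without a magnetic field, this solves the inverse problem for the full compressible Euler equations, with no condition on the vorticity or on cut points.
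\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An observer in a gas or a plasma stirs the nearby fluid and records what happens there. This paper asks whether such experiments determine the flow wherever waves can go and come back. Observation alone is not enough, since a gas at rest under constant pressure may have any density profile. The underlying difficulty is that entropy and vorticity travel with the particles, and never have to reach the observer.

The method is to let waves interact. The closest earlier works are the following.
\begin{itemize}
\item Kurylev, Lassas and Uhlmann \cite{KLU} introduced multiple linearization and used it to find the conformal class of a Lorentzian metric. The Einstein equations are treated in \cite{KLOU,UW}.
\item Chen, Lassas, Oksanen and Paternain \cite{CLOP1,CLOP2,CLOP3} recover gauge fields, and finally all fields of the Standard Model, in Minkowski space. Three nearly parallel waves in one well chosen channel act as a detector at an interior point. In \cite{CLOP3} the detector reads a truncated ray transform of the field in another channel. Differentiating at the endpoint gives that field up to an ambiguity attached to the direction of the ray, and a second direction removes the ambiguity.
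\item Feizmohammadi, Lassas and Oksanen \cite{FLO} use three Gaussian beams to decide whether four light rays meet, and deduce the conformal class in the presence of cut points.
\item Uhlmann, Yi and Zhai \cite{UYZ} pose the question above for the Euler equations. They solve it for an isentropic polytropic gas, assuming that the vorticity is non-zero in the causal diamond and that the diamond contains no cut points.
\end{itemize}
We remove both assumptions of \cite{UYZ}, and allow variable entropy, a general convex equation of state and a magnetic field. We know of no earlier result of this kind for magnetohydrodynamics, where the characteristic cones are not those of a Lorentzian metric.

\subsection{The equations}

Let $M=[0,T]\times\R^3$. The state $U=(\rho,v,s,B)$ consists of the density $\rho>0$, the velocity, the specific entropy and the magnetic field. With $D_t=\p_t+v\cdot\nabla$, the equations of ideal magnetohydrodynamics are
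\begin{gather}
D_t\rho+\rho\Div v=0,\qquad D_ts=0,\qquad D_tB-B\cdot\nabla v+B\Div v=0,\label{kin}\\
D_tv+\rho^{-1}(\nabla p+B\times\curl B)=f,\label{mom}
\end{gather}
with the constraint $\Div B=0$. Here $f$ is a force per unit mass. The pressure $p=p(\rho,s)$ is a given smooth function on $(0,\infty)\times\R$, and we assume throughout that
\begin{equation}\label{eos}
p_\rho>0,\qquad 2p_\rho+\rho p_{\rho\rho}>0,\qquad p_s\ne0.
\end{equation}
The middle condition is convexity of $p$ in the specific volume $1/\rho$.

The sound speed is $c=\sqrt{p_\rho}$ and the Alfv\'en velocity is $b=B/\sqrt\rho$. The fastest waves have the Hamiltonian
\begin{equation}\label{fast}
H(U,\xi)=v\cdot\xi+h(U,\xi),\qquad
h=\tfrac12\big|c\xi+|\xi|b\big|+\tfrac12\big|c\xi-|\xi|b\big|.
\end{equation}

\begin{definition}
A \emph{flow} is a smooth solution on $M$ with $f=0$ that is bounded together with each of its derivatives and has $\inf\rho>0$. It is \emph{non-umbilic} if $\inf\big|c-|b|\big|>0$.
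\end{definition}

\subsection{The inverse problem}

Given a flow $U$, a Lipschitz curve $t\mapsto(t,x(t))$ is \emph{causal} if $\xi\cdot\dot x\le H(U,\xi)$ for all $\xi\neq0$. A piecewise smooth curve is \emph{timelike} if these inequalities are strict. This defines the causal and chronological futures and pasts $J^\pm$ and $I^\pm$. The observer follows a smooth timelike curve $\mu:[0,T]\to M$, for example a particle path. Let $\mho\subset(0,T)\times\R^3$ be any open neighbourhood of $\mu((0,T))$, and put
\[
\mathbb D=I^+(\mu(0))\cap I^-(\mu(T)).
\]

For $f\in C_0^\infty(\mho;\R^3)$, small in a fixed high Sobolev norm, let $U_f$ be the solution of \eqref{kin}--\eqref{mom} that equals $U$ at $t=0$. The source-to-solution map is
\[
\mathbf L_Uf=U_f|_\mho .
\]
Two states are \emph{equivalent}, written $U\sim\tilde U$, if
\[
(\rho,v,s,B\otimes B)=(\tilde\rho,\tilde v,\tilde s,\tilde B\otimes\tilde B).
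\]

\begin{theorem}\label{main}
Let $U$ and $\tilde U$ be non-umbilic flows, and let $\mu$, $\mho$ and $\mathbb D$ be as above for $U$. If $\mathbf L_Uf=\mathbf L_{\tilde U}f$ for all sufficiently small $f\in C_0^\infty(\mho;\R^3)$, then $U\sim\tilde U$ in $\mathbb D$. Moreover, on each compact subset of $\mathbb D$ we have $U_f\sim\tilde U_f$ for all sufficiently small $f$.
\end{theorem}

\begin{remark}
The sign of $B$ is determined on each component of $\{B\ne0\}\cap\mathbb D$ that meets $\mho$. It cannot be determined in general. If the support of $B$ is at a positive distance from $\mho$, then replacing $B$ by $-B$ gives a flow with the same data.
\end{remark}

\subsection{Gases and plasmas}

The ideal gas law $p=e^s\rho^\gamma$, $\gamma\ge1$, satisfies \eqref{eos}. Every flow with $B=0$ is non-umbilic, which gives the following.

\begin{corollary}
Two flows of the compressible Euler equations with the same source-to-solution map on $\mho$ have the same density, velocity and entropy in $\mathbb D$.
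\end{corollary}

The model of \cite{UYZ} is the ideal gas with constant $s$. The force there is taken per unit volume, which gives the same data because $\rho$ is observed on $\mho$.

For plasmas, Theorem \ref{main} covers both the weakly magnetized regime $|b|<c$ and the strongly magnetized regime $|b|>c$. It does not cover flows that pass from one to the other, since the fast cone is singular where $|b|=c$.

\subsection{Structure of the proof}

We follow the scheme of \cite{CLOP3}, with the fast waves in the role of the central channel. Here the rays themselves are unknown. We therefore run the detector on every perturbed background $U_f$, and record how the interaction point moves with $f$.
\begin{enumerate}[label={\arabic*.}]
\item Convexity of $p$ forces three fast waves to produce a fourth. This yields local maps $\Phi_f$ taking the fast cones of $U_f$ to those of $\tilde U_f$.
\item The maps $\Phi_f$ preserve particle paths. Where $B\ne0$, this follows from the shape of the cones. Where $B=0$, we vary $f$ so as to add a sound wave. The variation of $\Phi_f$ accumulates along rays up to the interaction point, and its derivative at that point gives the particle direction modulo the direction of the sound ray. Two rays then suffice, as in the last step of \cite{CLOP3}. This replaces the use of vorticity in \cite{UYZ}.
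\item Liouville's theorem shows that $\Phi_f$ is the identity. The momentum equation, probed by one more wave, gives the remaining fields.
\end{enumerate}
The order of these steps, cones before particle paths, is that of \cite{UYZ}. We carry them out by continuation along a single ray, so that cut points play no role.

\subsection{Structure of the paper}

Section \ref{sec:prelim} describes the fast cones and their rays. Section \ref{sec:active} constructs the waves and reduces Theorem \ref{main} to a continuation statement. Section \ref{sec:lin} constructs $\Phi_f$, and Section \ref{sec:rec} recovers the fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{The fast eigenvalue}

Write \eqref{kin}--\eqref{mom} as
\[
\mathcal E(U):=\p_tU+A^j(U)\p_jU=(0,f,0,0).
\]
This system is symmetrizable: in the variables $(p,v,s,B)$ a symmetrizer is $\operatorname{diag}(1/(\rho c^2),\rho,1,1)$. For $\zeta=(\tau,\xi)$ put $A(U,\xi)=\xi_jA^j(U)$ and $L(\zeta)=\tau+A(U,\xi)$. The classical dispersion relation is, with $\omega=\tau+v\cdot\xi$,
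\begin{equation}\label{disp}
\det L=\omega^2\big(\omega^2-(b\cdot\xi)^2\big)
\big(\omega^4-(c^2+|b|^2)|\xi|^2\omega^2+c^2|\xi|^2(b\cdot\xi)^2\big).
\end{equation}
The largest root $\omega$ of the last factor is $h$.

From now on $c\ne|b|$. Then $h$ is real analytic in $\xi\ne0$, it is a simple root of the last factor, and $h\ge\max(c,|b|)|\xi|$. Hence $H$ is a simple eigenvalue of $A(U,\xi)$, except when
\begin{equation}\label{double}
|b|>c\quad\text{and}\quad\xi\parallel b.
\end{equation}
Outside this case the eigenspace is spanned by
\begin{equation}\label{eigvec}
r=\Big(\frac{\rho\,a\cdot\xi}{h},\ a,\ 0,\ \frac{(a\cdot\xi)B-(B\cdot\xi)a}{h}\Big),
\qquad a(\xi)=h^2\xi-(b\cdot\xi)|\xi|^2b.
\end{equation}
If $\xi=n$ is a unit vector orthogonal to $B$, then $h^2=p_\rho+|B|^2/\rho$, and we may rescale $r$ to $(\rho,hn,0,B)$. By \eqref{eos},
\begin{equation}\label{gn}
G:=d_UH(U,n)[r]=\frac{2p_\rho+\rho p_{\rho\rho}+3|b|^2}{2h}>0.
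\end{equation}
This is genuine nonlinearity in the sense of Lax.

\subsection{The fast cone}

Put $\Sigma^+=\{\omega=-h(\xi),\ \xi\ne0\}$ and $\Sigma=\Sigma^+\cup(-\Sigma^+)$.

\begin{lemma}\label{convex}
The Hessian of $h$ at $\xi\neq0$ is positive definite on $\xi^\perp$.
\end{lemma}

\begin{proof}
This is clear if $b=0$. Otherwise let $\vartheta$ be the angle between $b$ and the unit vector $\xi$. Then $h=\frac12(m(\vartheta)+m(\vartheta+\pi))$, where $m^2=c^2+|b|^2+2c|b|\cos\vartheta$. Differentiating,
\[
m+m''=\frac{3m}4+\frac{(c^2-|b|^2)^2}{4m^3}>0.
\]
The eigenvalues of the Hessian are $h+h''$ and $h+h'\cot\vartheta$, and they coincide at the poles. The first is positive. The second is positive on $(0,\pi/2]$, because $h\sin\vartheta+h'\cos\vartheta$ vanishes at $0$ and has derivative $(h+h'')\cos\vartheta$. The remaining angles follow by symmetry.
\end{proof}

Thus the slowness surface $\{h=1\}$ is strictly convex, and a two-dimensional subspace meets $\Sigma$ in at most two lines. Let $\mathsf u=\p_t+v\cdot\nabla$, regarded as a vector, so that $\omega=\mathsf u(\zeta)$. The proof of the next lemma uses the classical scaling argument by which ellipsoids are characterized among convex projective domains, see \cite{Ben}.

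\begin{lemma}\label{rigid}
Let $U,\tilde U$ be two states, and let $\Lambda$ be a linear isomorphism of $\R^4$ with $\Lambda^T\tilde\Sigma^+=\Sigma^+$. Then $B=0$ if and only if $\tilde B=0$. If $B\ne0$, then
\begin{equation}\label{galilei}
\Lambda\mathsf u\parallel\tilde{\mathsf u},\qquad
\Lambda\ker dt=\ker dt,\qquad
\Lambda|_{\ker dt}\ \text{is conformal}.
\end{equation}
\end{lemma}

\begin{proof}
We have $2h^2=Q+\sqrt S$, where
\[
Q=(c^2+|b|^2)|\xi|^2,\qquad S=|\xi|^2\big((c^2+|b|^2)^2|\xi|^2-4c^2(b\cdot\xi)^2\big).
\]
If $b\ne0$, the irreducible polynomial $|\xi|^2$ divides $S$ exactly once, so $\sqrt S$ is not rational. Hence $\Sigma$ is a quadric if and only if $b=0$, which proves the first claim.

Let $b\ne0$. The involution $R(\omega,\xi)=(\omega,-\xi)$ preserves $\Sigma^+$. So does $R'=\Lambda^T\tilde R\Lambda^{-T}$, where $\tilde R$ is the involution of $\tilde U$. Write $R\zeta=2\ell(\zeta)e-\zeta$ and $R'\zeta=2\ell'(\zeta)e'-\zeta$, with $e=-dt$ and $e'$ inside the cone and $\ell(e)=\ell'(e')=1$. We claim that $R=R'$.

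Suppose that $e$ and $e'$ are independent. Their span meets $\Sigma^+$ in two half-lines, which both involutions exchange. Choose generators $n_\pm$ with $Rn_+=n_-$ and $R'n_+=\kappa n_-$. Here $\kappa\ne1$, and we may label them so that $\kappa>1$. The plane $Z=\ker\ell\cap\ker\ell'$ is complementary to the span, and
\[
RR'n_\pm=\kappa^{\pm1}n_\pm,\qquad RR'|_Z=\mathrm{id}.
\]
Near $n_+$ the cone is generated by a smooth graph $n_++\psi(z)n_-+z$, $z\in Z$. Invariance under $RR'$ gives $\psi(z/\kappa)=\kappa^{-2}\psi(z)$, so $\psi$ is a quadratic form. By analyticity $\Sigma$ is a quadric, a contradiction.

We may therefore take $e'=e$. Then $RR'\zeta=\zeta+2(\ell'-\ell)(\zeta)e$. A line parallel to $e$ meets $\Sigma^+$ at most once, so $\ell=\ell'$ and the claim follows.

Comparing the eigenspaces of $R$ and $R'$ gives the first two properties in \eqref{galilei}. Consequently $h(K\xi)=\tilde h(\xi)$, where $K$ is a multiple of the transpose of $\Lambda|_{\ker dt}$. Thus $(Q\circ K-\tilde Q)+\sqrt{S\circ K}=\sqrt{\tilde S}$. Squaring and using the irrationality of $\sqrt{S\circ K}$ gives $Q\circ K=\tilde Q$. Hence $K$ is conformal.
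\end{proof}

\subsection{Rays}

A bicharacteristic is a solution of $\dot x=\p_\xi H$, $\dot\xi=-\p_xH$ on $[0,T]$. It carries the covector $\zeta=(-H,\xi)\in\Sigma^+$, and we also allow constant non-zero multiples of $\zeta$. The curve $t\mapsto(t,x(t))$ is a \emph{ray}. A time $t$ is \emph{conjugate} to $t_1$ along a ray $\gamma$ if the map sending the direction $\xi\in S^2$ at $\gamma(t_1)$ to the position at time $t$ fails to be an immersion at the direction of $\gamma$. We use four facts.

\begin{enumerate}[label={(R\arabic*)}]
\item A ray is determined by its velocity at one point. There is $\epsilon_0>0$, uniform under $C^3$-small changes of the background, such that distinct rays meet at most once in any time interval of length $\epsilon_0$.

\item The causal relation is closed and the chronological relation is open. Composing the two gives a chronological relation. If $z\in J^+(y)\setminus I^+(y)$, then every causal curve from $y$ to $z$ is a ray, and none of its interior times is conjugate to the time of $z$.

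\item For a smooth family of bicharacteristics and a smooth choice of a point $y(\sigma)$ on each, the number $\zeta(y'(0))$ does not depend on the choice of points.

\item Call a ray \emph{simple} if \eqref{double} never occurs along it. The simple rays form an open set of full measure in the space of rays.
\end{enumerate}

For (R1), note that $\p_\xi H$ embeds $S^2$ by Lemma \ref{convex}. Two rays leaving a point in directions $\xi,\xi'\in S^2$ thus have velocities differing by at least $C^{-1}|\xi-\xi'|$, while their accelerations differ by at most $C|\xi-\xi'|$. Item (R2) is standard causality theory for globally hyperbolic Finsler spacetimes \cite{AJ,JS,Min}. It applies because the cones are smooth and strongly convex and the speeds are bounded. Item (R3) holds because $\zeta$ annihilates the tangent of the ray and, by homogeneity of $H$, the quantity $\xi\cdot\p_\sigma x$ is independent of $t$. For (R4), the set \eqref{double} is a closed four-dimensional submanifold of $M\times S^2$, or is empty, whereas the space of rays has dimension five.

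\section{Active measurement}\label{sec:active}

We assume the hypotheses of Theorem \ref{main} from here on. A tilde marks the objects belonging to $\tilde U$.

\subsection{The direct problem}

By the standard theory of symmetric hyperbolic systems \cite{Kato,Majda}, for small $f$ the solution $U_f$ exists on $M$, is smooth, and is close to $U$ in $C^4$. It depends smoothly on $f$ within finite-dimensional families. The constraint persists, since $D_t(\rho^{-1}\Div B)=0$.

Let $P=\mathcal E'(U_f)$. The \emph{response} to $g\in C_0^\infty(\mho;\R^3)$ is $u=\p_\epsilon U_{f+\epsilon g}|_{\epsilon=0}$. It solves $Pu=(0,g,0,0)$ with zero initial data. We extend this and the higher derivatives in $f$ to complex $g$ by multilinearity. Since $U_f=\tilde U_f$ on $\mho$, we have $P=\tilde P$ there.

\begin{lemma}\label{localuniq}
There is $C>0$ such that the following holds for small $f$. If $U_f\sim\tilde U_f$ on $\{t=t',\ |x-x'|<R\}$, then $U_f\sim\tilde U_f$ on the cone $\{t\ge t',\ |x-x'|<R-C(t-t')\}$.
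\end{lemma}

\begin{proof}
We omit the subscript $f$. Let $C$ exceed all characteristic speeds. In the cone, solve the last equation of \eqref{kin}, with velocity $v$, for a smooth field $\hat B$ equal to $\tilde B$ at time $t'$. This is a linear ordinary differential equation along particle paths, so $\hat B=\pm B$ at each point. Also $\Div\hat B=0$. For divergence-free fields,
\begin{equation}\label{stress}
\nabla p+B\times\curl B=\Div\mathsf T,\qquad
\mathsf T=(p+\tfrac12|B|^2)I-B\otimes B.
\end{equation}
Hence $(\rho,v,s,\hat B)$ solves \eqref{kin}--\eqref{mom}. By local uniqueness it equals $\tilde U$ in the cone.
\end{proof}

\subsection{Beams generated by a force}

A family of functions is \emph{negligible} if it is $O(\lambda^{-k})$ in $H^k(M)$ for every $k$, as $\lambda\to\infty$. A \emph{beam} along a bicharacteristic with ray $\gamma$ and covector $\zeta$ is a family $e^{i\lambda\varphi}\alpha$, where $\alpha$ has an asymptotic expansion $\sum_{j\ge0}\lambda^{-j}\alpha_j$ and is supported in a thin tube around $\gamma$, and
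\[
\varphi|_\gamma=0,\qquad d\varphi|_\gamma=\zeta,\qquad
\operatorname{Im}\varphi\ge C^{-1}|x-x(t)|^2.
\]

We use the Gaussian beam construction for a simple characteristic \cite{Ral}. Along a simple ray it gives a beam $V$ such that $PV$ is negligible and $\alpha_0|_\gamma$ is a nowhere vanishing multiple of $r$. The Taylor coefficients of $\varphi$ and $\alpha_j$ along $\gamma$ are obtained from algebraic and ordinary differential equations, so they can be continued from any one time. The same holds for the transpose $P^t$, with a left eigenvector in place of $r$.

If a bicharacteristic of $U_f$ lies over $\mho$ during a given time interval, its \emph{twin} is the bicharacteristic of $\tilde U_f$ that coincides with it during that interval. When both are simple, the two beams can be taken to agree during that interval.

\begin{lemma}\label{launch}
Suppose that a bicharacteristic of $U_f$ lies over $\mho$ during $[t_0-\delta,t_0]$, and that it and its twin are simple. Then there are $g_\lambda\in C_0^\infty(\mho;\C^3)$ whose responses $u$ and $\tilde u$ are, up to negligible terms, beams along the bicharacteristic and its twin. These beams vanish for $t\le t_0-\delta$. For $t\ge t_0$ their leading amplitudes on the rays are non-zero multiples of $r$ and $\tilde r$.
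\end{lemma}

\begin{proof}
Displacing the particles infinitesimally by a vector field $X$ changes $U_f$ by
\[
\mathcal KX=\big(-\Div(\rho X),\ D_tX-X\cdot\nabla v,\ -X\cdot\nabla s,\ \curl(X\times B)\big),
\]
and $\mathcal KX$ satisfies the linearization of \eqref{kin} for every $X$, see \cite{FR}. Thus $P\mathcal KX$ has only a velocity component.

Let $V$ be the beam above. Since $D_t\varphi\ne0$ near the ray, we can solve algebraically, order by order, for $X=\lambda^{-1}e^{i\lambda\varphi}\alpha'$ such that $V-\mathcal KX$ has a negligible velocity component. Its other components then satisfy a linear system with principal part $D_t$ and negligible right-hand side. As $D_t\varphi\neq0$, their amplitudes vanish to infinite order on the ray, by induction on the power of $\lambda$. So $V-\mathcal KX$ is negligible.

Let $\chi(t)$ increase from $0$ to $1$ within $(t_0-\delta,t_0)$, and define
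\[
(0,g_\lambda,0,0)=P\mathcal K(\chi X)-\chi P\mathcal KX.
\]
This is supported in $\mho$, and the energy estimate shows that $u-\mathcal K(\chi X)$ is negligible. The same construction for the twin gives the same $g_\lambda$, up to a negligible term.
\end{proof}

\subsection{Reduction to continuation along a ray}

We say that the flows \emph{match} on a compact set if it has a neighbourhood on which $U_f\sim\tilde U_f$ for all sufficiently small $f$.

\begin{proposition}\label{cont}
Let $\gamma:[t_-,t_1]\to M$ be a ray of $U$ with $\gamma(t_-)\in\mho$ and $y_1:=\gamma(t_1)\in I^-(\mu(T))$. Suppose that no time in $(t_-,t_1)$ is conjugate to $t_1$. If the flows match on $\gamma([t_-,t])$ for every $t<t_1$, then they match at $y_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{cont}]
The flows match at each point of $\mho$. Let $y\in\mathbb D\setminus\mho$, and let $t_-$ be the last time for which $y\in J^+(\mu(t_-))$. Then $0<t_-<T$ and $y\notin I^+(\mu(t_-))$. By (R2) there is a ray $\gamma$ from $\mu(t_-)$ to $y$, and each of its initial segments satisfies the geometric hypotheses of the proposition.

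The set of $t$ for which the flows match on $\gamma([t_-,t])$ is non-empty and open. By the proposition it is closed. So the flows match at $y$, and hence on every compact subset of $\mathbb D$.
\end{proof}

\section{Reading the cones from linearized waves}\label{sec:lin}

\subsection{The interaction coefficient}

Fix a state. A \emph{quartet} consists of four pairwise independent covectors $\zeta_0,\dots,\zeta_3\in\Sigma$ with sum zero. Write $\zeta_{jk}=\zeta_j+\zeta_k$, and let $A'(r,\xi)$ and $A''(r,r',\xi)$ be the first and second derivatives of $A(U,\xi)$ in $U$, in the indicated directions.

Suppose that each $L(\zeta_j)$ has a one-dimensional kernel and that each $L(\zeta_{jk})$, $j\ne k$, is invertible. Let $r_j$ span $\ker L(\zeta_j)$ and let $\ell_0$ span $\ker L(\zeta_0)^T$. Define
\begin{align}
r_{jk}&=-L(\zeta_{jk})^{-1}\big(A'(r_j,\xi_k)r_k+A'(r_k,\xi_j)r_j\big),\label{rjk}\\
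\mathcal A&=\sum_{i=1}^3\ell_0\cdot\big(A''(r_j,r_k,\xi_i)r_i+A'(r_i,\xi_{jk})r_{jk}+A'(r_{jk},\xi_i)r_i\big),\label{amp}
\end{align}
where $\{i,j,k\}=\{1,2,3\}$. We call the quartet \emph{active} if $\mathcal A$ is defined and non-zero.

The next lemma avoids computing $\mathcal A$ for the quartets that we shall use. We evaluate it instead when all four waves are nearly parallel, which is the regime of the Khokhlov--Zabolotskaya equation, and continue analytically.

\begin{lemma}\label{active}
At every state with $c\ne|b|$, the active quartets are dense in the set of quartets.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to examples.} The quartets form a real analytic manifold, since $\Sigma$ has distinct tangent spaces at independent covectors. By the strict triangle inequality for $h$, exactly two members of a quartet lie in $\Sigma^+$.

The quartets with a given pattern of signs form a connected set. Indeed, let $\xi,\xi'$ be the spatial parts of the two members in $\Sigma^+$. Such pairs form a connected set. The other two spatial parts are $-\eta$ and $\eta-\xi-\xi'$, where
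\[
h(\eta)+h(\xi+\xi'-\eta)=h(\xi)+h(\xi').
\]
This equation defines the boundary of a convex body with $0$ in its interior, and pairwise independence excludes only $\eta=\xi$ and $\eta=\xi'$. So the fibre over $(\xi,\xi')$ is a twice punctured sphere.

Take $r_j=\adj L(\zeta_j)e_j$ and $\ell_0=\adj L(\zeta_0)^Te_0$, with constant vectors $e_j$. Then $\mathcal A\prod\det L(\zeta_{jk})^2$ is a polynomial in the covectors, and the quartet is active wherever it is non-zero. It therefore suffices to find one active quartet for each pattern of signs.

\emph{Step 2: examples.} Let $n$ and $r$ be as in \eqref{gn}, and let $\ell$ be the left eigenvector with $\ell\cdot r=1$. Then $\ell\cdot A'(r,n)r=G$. By Lemma \ref{convex} there is a Euclidean norm $\|\cdot\|$ on $n^\perp$ such that
\[
E_\epsilon(w):=\epsilon^{-2}\big(H(n+\epsilon w)-H(n)-\epsilon\,\p_\xi H(n)\cdot w\big)=\|w\|^2+O(\epsilon).
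\]
Take four distinct points $w_j$ on the unit circle, and non-zero weights $\kappa_j$ with $\sum\kappa_j=0$ and $\sum\kappa_jw_j=0$. Put $\kappa_{jk}=\kappa_j+\kappa_k$ and
\[
\mathcal S=\sum_{1\le j<k\le3}\frac{\kappa_{jk}^2}{\kappa_j\kappa_k\|w_j-w_k\|^2}.
\]
For the vertices of a square the weights can be taken alternately $1$ and $-1$. Only the diagonal among $w_1,w_2,w_3$ contributes, and $\mathcal S=1$. Relabelling gives every pattern of signs. Now move the points slightly along the circle so that no two sides are parallel. Then every $\kappa_{jk}$ is non-zero, and still $\mathcal S\ne0$.

For small $\epsilon>0$, move the $w_j$ by $O(\epsilon)$ so that $E_\epsilon(w_j)=1$, and adjust the weights to keep the two linear relations. The covectors
\[
\zeta_j=\kappa_j\big(-H(n+\epsilon w_j),\ n+\epsilon w_j\big)
\]
then form a quartet. The matrix $L(\zeta_{jk})$ has one small eigenvalue, namely
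\begin{align*}
d_{jk}&=\kappa_{jk}H\Big(n+\epsilon\frac{\kappa_jw_j+\kappa_kw_k}{\kappa_{jk}}\Big)
-\kappa_jH(n+\epsilon w_j)-\kappa_kH(n+\epsilon w_k)\\
&=-\epsilon^2\frac{\kappa_j\kappa_k}{\kappa_{jk}}\|w_j-w_k\|^2+O(\epsilon^3),
\end{align*}
and $d_{jk}L(\zeta_{jk})^{-1}\to r\otimes\ell$. Normalize so that $r_j\to r$ and $\ell_0\to\ell$. By \eqref{rjk}, $d_{jk}r_{jk}\to-G\kappa_{jk}r$. Since $\kappa_i+\kappa_{jk}=-\kappa_0$, the $i$-th term of \eqref{amp} equals $d_{jk}^{-1}(G^2\kappa_0\kappa_{jk}+o(1))$. Therefore
\[
\lim_{\epsilon\to0}\epsilon^2\mathcal A=-G^2\kappa_0\mathcal S\ne0.\qedhere
\]
\end{proof}

\subsection{Three-fold linearization}

The following test for the meeting of four rays is modelled on \cite{FLO}. Let $t_0<t_2$ and $\mathcal J=[t_0-\delta,t_2+\delta]\subset(0,T)$.

\begin{proposition}\label{meet}
Consider four bicharacteristics of $U_f$, with rays $\gamma_j$ and covectors $\zeta_j$. Suppose that $\gamma_1,\gamma_2,\gamma_3$ lie in $\mho$ during $[t_0-\delta,t_0]$, that $\gamma_0$ lies in $\mho$ during $[t_2,t_2+\delta]$, and that all four rays and their twins are simple. Assume also:
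\begin{enumerate}[label={\rm(\alph*)}]
\item Wherever $\gamma_j$ meets $\gamma_k$, $1\le j<k\le3$, the matrix $L(\zeta_{jk})$ is invertible. The same holds for the twins.
\item During $\mathcal J$ the four rays have exactly one common point. Its time lies in $(t_0,t_2)$, and the covectors there form an active quartet.
\end{enumerate}
Then the four twins have a common point during $\mathcal J$.
\end{proposition}

\begin{proof}
Take $g_1,g_2,g_3$ from Lemma \ref{launch}. Let $u_j$, $u_{jk}$ and $u_{123}$ be the derivatives of $U_{f+\sum\epsilon_jg_j}$ in the indicated parameters at $\epsilon=0$. They have zero initial data, grow at most polynomially in $\lambda$, and satisfy
\[
Pu_{jk}=-\mathcal E''(u_j,u_k),\qquad
Pu_{123}=-\mathcal E'''(u_1,u_2,u_3)-\sum_{i=1}^3\mathcal E''(u_i,u_{jk}).
\]
The first right-hand side has the phase $\varphi_j+\varphi_k$, and it is negligible outside any neighbourhood of $\gamma_j\cap\gamma_k$. By (a), $L(d\varphi_j+d\varphi_k)$ is invertible on such a neighbourhood. Solving algebraically to all orders and applying the energy estimate, we find that $u_{jk}=e^{i\lambda(\varphi_j+\varphi_k)}\alpha_{jk}$ up to a negligible term. The amplitude $\alpha_{jk}$ has order zero and vanishes for $t\le t_0-\delta$. Its leading term at the common point is \eqref{rjk}, with $r_j$ the leading amplitude of $u_j$.

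Let $u_0$ be a beam for $P^t$ along $\gamma_0$, switched off during $(t_2,t_2+\delta)$. Up to a negligible term, $P^tu_0$ equals a function $g_0$ supported in $\mho$. Modulo $O(\lambda^{-\infty})$,
\[
\int g_0\cdot u_{123}=\int u_0\cdot Pu_{123}
=-i\lambda\int e^{i\lambda(\varphi_0+\varphi_1+\varphi_2+\varphi_3)}\alpha .
\]
Here $\alpha$ is an amplitude of order zero supported in the times $\mathcal J$, and its leading term at the common point is \eqref{amp}. The imaginary part of the phase is positive elsewhere. At the common point the phase and its differential vanish, and the imaginary part of its Hessian is positive definite. By stationary phase, the left-hand side is $C\lambda^{-1}+O(\lambda^{-2})$ with $C\ne0$.

The same representation holds for $\tilde U_f$, with the same $g_0,\dots,g_3$. If the twins had no common point during $\mathcal J$, it would give $\int g_0\cdot\tilde u_{123}=O(\lambda^{-\infty})$. This is impossible, because $u_{123}=\tilde u_{123}$ on $\mho$.
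\end{proof}

\subsection{The correspondence of interaction points}

For the rest of the paper we are in the setting of Proposition \ref{cont}. The two Hamiltonians agree near $\gamma([t_-,t_1))$. So $\gamma$ is also a ray of $\tilde U$, with the same linearized bicharacteristic flow. Let $\gamma$ and $\tilde\gamma$ now denote its extensions to $[0,T]$ as a ray of $U$ and of $\tilde U$. Fix $t_0\in(t_-,t_1)$ with $\gamma([t_-,t_0])\subset\mho$.

We choose the returning ray by a first arrival, in the spirit of \cite{KLU}.

\begin{lemma}\label{receiver}
After exchanging $U$ and $\tilde U$ if necessary, there is a ray $\beta$ of $U$ through $y_1$ and a time $t_2>t_1$ such that $\beta(t_2)\in\mho$ and the following holds. If $\tilde\beta$ is the twin of $\beta$ at time $t_2$, then
\[
\beta(t)\ne\gamma(t)\quad\text{and}\quad\tilde\beta(t)\ne\tilde\gamma(t)\qquad\text{for }t_1<t\le t_2.
\]
\end{lemma}

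\begin{proof}
Choose $T'<T$ with $\mu(T')\in I^+(y_1)$. A small spatial translate of $\mu([t_-,T'])$ lies in $\mho$ and ends in $I^+(y_1)$. Almost every translate misses both $\gamma$ and $\tilde\gamma$. On such a translate, let $z$ be the first point of $J^+(y_1)\cup\tilde J^+(y_1)$, and let $t_2$ be its time. Then $t_2>t_1$, and $z$ lies in neither $I^+(y_1)$ nor $\tilde I^+(y_1)$. We may assume that $z\in J^+(y_1)$. Let $\beta$ be a ray from $y_1$ to $z$.

If $\tilde\beta$ met $\tilde\gamma$ during $(t_1,t_2]$, then following first $\tilde\gamma$ and then $\tilde\beta$ would give a causal curve of $\tilde U$ from $y_1$ to $z$. By (R2) it would be a ray, and by (R1) this ray would be $\tilde\gamma$. But $z\notin\tilde\gamma$. The argument for $\beta$ and $\gamma$ is the same.
\end{proof}

The exchange is harmless. The hypothesis $y_1\in I^-(\mu(T))$ is not used again, and the other hypotheses and the conclusion of Proposition \ref{cont} are symmetric. Choose $0<\delta<t_0-t_-$ so small that $\beta([t_2,t_2+\delta])\subset\mho$ and the conclusion of the lemma holds up to time $t_2+\delta$.

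Let $\xi_*,\eta_*\in S^2$ be the directions of the covectors of $\gamma$ and $\beta$ at $y_1$. For small $f$ and $(y,\xi,\eta)$ near $(y_1,\xi_*,\eta_*)$, let $\gamma_{y,\xi}$ and $\beta_{y,\eta}$ be the rays of $U_f$ through $y$ with directions $\xi$ and $\eta$. Let $\tilde\gamma_{y,\xi}$ be the twin of the first at time $t_0$, and $\tilde\beta_{y,\eta}$ the twin of the second at time $t_2$.

\begin{proposition}\label{Phi}
There are neighbourhoods $N$ of $y_1$ and $\Xi$ of $\xi_*$ and, for all small $f$, local diffeomorphisms $\Phi_f:N\to M$ with these properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $y\in N$ and $\xi\in\Xi$, the twin $\tilde\gamma_{y,\xi}$ passes through $\Phi_f(y)$, at a time within $\epsilon_0$ of that of $y$. Its covector $\tilde\zeta$ there is related to the covector $\zeta$ at $y$ by $D\Phi_f^T\tilde\zeta=\zeta$.
\item $D\Phi_f(y)^T$ maps the cone $\tilde\Sigma^+$ of $\tilde U_f$ at $\Phi_f(y)$ onto the cone $\Sigma^+$ of $U_f$ at $y$.
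\item $\Phi_{f+\epsilon g}(y)$ is smooth in $(\epsilon,y)$. Its derivative in $\epsilon$ at $0$ is bounded by a constant times the sum of the $C^1$ norms of the two responses to $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: where the rays can meet.} Fix a small $\epsilon_1>0$. We claim that the following holds if $(f,y,\xi,\eta)$ is close enough to $(0,y_1,\xi_*,\eta_*)$ and $\xi'\ne\xi$ is close to $\xi$. During $\mathcal J$, a common point of $\gamma_{y,\xi}$, $\gamma_{y,\xi'}$ and $\beta_{y,\eta}$, or of their twins, has time within $\epsilon_1$ of $t_1$.

Later times are excluded by Lemma \ref{receiver} and continuity. For $t\in[t_0-\delta,t_1-\epsilon_1]$, consider the maps $\xi\mapsto\gamma_{y,\xi}(t)$ and $\xi\mapsto\tilde\gamma_{y,\xi}(t)$. At $(0,y_1,\xi_*)$ they have the same differential, which is injective because $t$ is not conjugate to $t_1$. They therefore remain locally injective for nearby parameters, uniformly in $t$. This excludes earlier times.

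\emph{Step 2: the twins do meet.} Fix such $(f,y,\xi,\eta)$, and suppose that $\gamma_{y,\xi}$, $\beta_{y,\eta}$ and their twins are simple. Write quartets at $y$ as $\zeta_j=\kappa_j\hat\zeta_j$, where $\hat\zeta_j$ lies on the strictly convex surface $\Sigma^+\cap\{\omega=-1\}$. Let $\mathcal Q$ be a sufficiently small open set of quartets of the following kind: $\hat\zeta_0$ has direction near $\eta$, the other $\hat\zeta_j$ have directions near $\xi$, and $(\kappa_1,\kappa_2,\kappa_3)$ is near $(-2,1,1)$. This is the configuration used in \cite{CLOP1,CLOP3}.

For quartets in $\mathcal Q$, the rays and their twins are simple by (R4). We check hypothesis (a) of Proposition \ref{meet}. Where two incoming rays meet, $\zeta_{jk}$ is close to $-1$ or $2$ times the covector of $\gamma_{y,\xi}$. Near these covectors, $\det L$ vanishes only on $\Sigma$. The covectors $\zeta_j$ and $\zeta_k$ are independent, since the rays are distinct, so $\zeta_{jk}\notin\Sigma$ by strict convexity. The same reasoning applies to the twins.

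By Step 1 and (R1), hypothesis (b) holds when the quartet is active. So the twins have a common point during $\mathcal J$ for all active quartets in $\mathcal Q$. This is a closed condition, and by Lemma \ref{active} it holds on all of $\mathcal Q$.

Now let $\xi'\ne\xi$ be close to $\xi$, and let $\hat\zeta_0,\hat\zeta_1,\hat\zeta_2$ have the directions $\eta,\xi,\xi'$. The plane through these three points cuts the surface in a curve $\Gamma$. Parametrize it by arc length, with $\Gamma(0)=\hat\zeta_1$ and $\Gamma(\sigma)=\hat\zeta_2$ for small $\sigma$, and put $\hat\zeta_3=\Gamma(-\sigma)$. The chord $\hat\zeta_0-\hat\zeta_1$ is transversal to the surface, and $\hat\zeta_2+\hat\zeta_3-2\hat\zeta_1=O(\sigma^2)$. Hence
\[
\hat\zeta_2+\hat\zeta_3-2\hat\zeta_1=\nu(\hat\zeta_0-\hat\zeta_1)+\nu'(\hat\zeta_2-\hat\zeta_1),
\qquad\nu=O(\sigma^2),\quad\nu'=O(\sigma),
\]
and $\nu\ne0$ by strict convexity. The weights $(-\nu,\ \nu+\nu'-2,\ 1-\nu',\ 1)$ give a quartet in $\mathcal Q$. Thus $\tilde\gamma_{y,\xi}$, $\tilde\gamma_{y,\xi'}$ and $\tilde\beta_{y,\eta}$ have a common point, at a time within $\epsilon_1$ of $t_1$.

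\emph{Step 3: definition of $\Phi_f$.} By (R4), for each $f$ Step 2 applies to a dense set of $(y,\xi,\eta)$. Taking $f=0$ and letting $\epsilon_1\to0$, we see that $\tilde\beta$ passes through $\tilde\gamma(t_1)=y_1$. These two rays are distinct, so the difference $e$ of their velocities at $y_1$ is non-zero.

Fix $\epsilon_1$ small. By the implicit function theorem, for parameters in a small product of balls there is exactly one $t$ within $\epsilon_1$ of $t_1$ such that
\[
e\cdot\big(\tilde\gamma_{y,\xi}(t)-\tilde\beta_{y,\eta}(t)\big)=0.
\]
The point $m_f(y,\xi,\eta)=\tilde\gamma_{y,\xi}(t)$ depends smoothly on the parameters. Where Step 2 applies, the common point found there equals both $m_f(y,\xi,\eta)$ and $m_f(y,\xi',\eta)$. Thus $\p_\xi m_f=0$ on a dense set, and hence everywhere. Define $\Phi_f(y)=m_f(y,\xi_*,\eta_*)$. The first part of (i) follows. Property (iii) follows by differentiating the bicharacteristic equations and the equation for $t$.

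Vary $y$ with $\xi$ fixed. The bicharacteristics agree with their twins at time $t_0$. Applying (R3) to both families gives $\zeta(\dot y)=\tilde\zeta(D\Phi_f\dot y)$, which completes (i). These covectors $\zeta$ fill an open subset of $\Sigma^+$ and span $\R^4$, so $D\Phi_f$ is invertible. Finally, $D\Phi_f^T\tilde\Sigma^+$ and $\Sigma^+$ are closed connected analytic hypersurfaces of $\R^4\setminus0$ with an open subset in common. They coincide, which proves (ii).
\end{proof}

We shrink $N$ to the product of a time interval and a ball centred at the position of $y_1$. We take the interval so short that, during it, $\gamma$ stays in $N$ with direction in $\Xi$.

\section{Recovery of the flow}\label{sec:rec}

\subsection{The velocity}

\begin{proposition}\label{paths}
For all small $f$ and all $y\in N$, the map $\Lambda=D\Phi_f(y)$ satisfies \eqref{galilei} for the states $U_f(y)$ and $\tilde U_f(\Phi_f(y))$.
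\end{proposition}

\begin{proof}
Where $B_f\ne0$ this is Lemma \ref{rigid}. The conclusion is a closed condition on $y$, so it remains to treat the interior of $\{B_f=0\}$. The zero set of $B$ moves with the particles, so near such a point the magnetic field also vanishes for the forces $f+\epsilon g$, $\epsilon$ small. By Lemma \ref{rigid}, so does $\tilde B$ near the image point.

The cones are then the null cones of the contravariant Lorentzian metrics
\[
\mathsf q=-\mathsf u\otimes\mathsf u+c^2\sum_{j=1}^3\p_j\otimes\p_j
\]
and $\tilde{\mathsf q}$. Proposition \ref{Phi}(ii) says that $\mathsf q=\Omega\,\Phi^*\tilde{\mathsf q}$ with $\Omega>0$, where we omit the force from the notation. Differentiating in $\epsilon$ gives
\begin{equation}\label{lie}
\dot{\mathsf q}-\Omega\,\Phi^*\dot{\tilde{\mathsf q}}=\mathcal L_Y\mathsf q+k\,\mathsf q,
\qquad Y=D\Phi^{-1}\dot\Phi,
\end{equation}
for some function $k$. This identity is linear in $g$.

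Let $\xi\in\Xi$ be such that $\gamma_{y,\xi}$ and its twin are simple, and take $g=g_\lambda$ from Lemma \ref{launch}. By Proposition \ref{Phi}(i), near $y$ both terms on the left of \eqref{lie} are beams along $\gamma_{y,\xi}$ with the same covector $\zeta$, up to negligible terms. By (iii), $Y$ grows at most polynomially in $\lambda$.

We first compute the leading amplitude of $\dot{\mathsf q}$ at $y$. It is a non-zero multiple of the variation $\mathsf k$ of $\mathsf q$ in the direction $r=(\rho,c\xi,0,0)$. If $\theta'$ denotes the spatial part of a covector $\theta$, then
\[
\mathsf k(\theta,\theta)=-2c\,\mathsf u(\theta)\,\xi\cdot\theta'+2\rho cc_\rho|\theta'|^2 .
\]
Since $\mathsf u(\zeta)=-c$, the condition $\mathsf q(\zeta,\theta)=0$ reads $\mathsf u(\theta)+c\,\xi\cdot\theta'=0$. Polarizing gives
\begin{equation}\label{kzeta}
\mathsf k(\zeta,\theta)=-2(c+\rho c_\rho)\,\mathsf u(\theta)=-2G\,\mathsf u(\theta)
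\qquad\text{if }\mathsf q(\zeta,\theta)=0.
\end{equation}
The corresponding tensor $\tilde{\mathsf k}$ of the twin satisfies the same relation, up to a non-zero factor.

Next we eliminate $Y$ and $k$ by testing. We take traces, divergences and volume with respect to $\mathsf q$. Let $\psi$ be the real part of the phase of $\dot{\mathsf q}$. The bundle map $\Pi\mapsto\Pi(d\psi^\sharp,\cdot)$, from trace-free symmetric tensors to covectors, is onto. Indeed, its transpose is injective, because a non-zero symmetric product of two vectors has rank at most two and so is not a multiple of $\mathsf q$.

Let $\Pi_0$ be a section of its kernel supported near $y$. By surjectivity we can solve, order by order, for a trace-free tensor
\[
\Pi=e^{-i\lambda\psi}(\Pi_0+\lambda^{-1}\Pi_1+\cdots)
\]
with the same support and with negligible divergence. Pair \eqref{lie} with $\Pi$ and integrate. After an integration by parts, the right-hand side is $O(\lambda^{-\infty})$. On the left, stationary phase in $x$ gives at order $\lambda^{-3/2}$
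\[
\int_{\gamma_{y,\xi}}\big\langle C_1\mathsf k-C_2\Phi^*\tilde{\mathsf k},\ \Pi_0\big\rangle\,dt=0,
\]
where $C_1,C_2$ are smooth, nowhere zero and independent of $\Pi_0$. As $\Pi_0$ may be multiplied by any cut-off, the integrand vanishes.

At $y$ we can take $\Pi_0=\zeta\otimes\theta+\theta\otimes\zeta$ for any $\theta$ with $\mathsf q(\zeta,\theta)=0$. By \eqref{kzeta} and \eqref{gn}, the vector $\Lambda^{-1}\tilde{\mathsf u}$ agrees with a multiple of $\mathsf u$ on all such $\theta$. Therefore
\[
\Lambda^{-1}\tilde{\mathsf u}\in\operatorname{span}(\mathsf u,\zeta^\sharp)=\operatorname{span}\big(\mathsf u,(0,\xi)\big).
\]
By (R4), for almost every $y$ we may use two independent directions $\xi$. The two planes intersect in $\R\mathsf u$, so $\Lambda\mathsf u\parallel\tilde{\mathsf u}$.

For the metric dual to $\mathsf q$, the orthogonal complement of $\mathsf u$ is $\ker dt$, and the induced metric on it is $c^{-2}|dx|^2$. As $\Lambda$ is conformal, the rest of \eqref{galilei} follows. Continuity in $y$ completes the proof.
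\end{proof}

Fix $t'<t_1$ in the time interval of $N$, and put $N'=N\cap\{t<t'\}$. From now on the smallness of $f$ may depend on $t'$.

\begin{lemma}\label{identity}
For all small $f$, we have $\Phi_f=\mathrm{id}$ on $N'$. Moreover $U_f$ and $\tilde U_f$ have the same $v$, $c$ and $b\otimes b$ on $N'$.
\end{lemma}

\begin{proof}
The flows match on $\gamma([t_-,t'])$. So if $f$ is small and $y\in N'$ is near $\gamma$, there is an open set of directions $\xi\in\Xi$ for which $\gamma_{y,\xi}$ coincides with its twin from time $t_0$ until it reaches $y$. These twins pass through both $y$ and $\Phi_f(y)$. By (R1), $\Phi_f(y)=y$.

By Proposition \ref{paths}, $\Phi_f$ maps each time slice of $N'$ conformally into a time slice. By Liouville's theorem, a smooth conformal map of a ball in $\R^3$ is the restriction of a M\"obius transformation. Ours is the identity on an open subset, and hence on the whole slice.

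It follows that $v=\tilde v$ and $h=\tilde h$. The maximum of $h^2$ on $S^2$ is $c^2+|b|^2$. The last factor of \eqref{disp} then determines $c^2\,b\otimes b$. So the unordered pairs $\{c,|b|\}$ and $\{\tilde c,|\tilde b|\}$ coincide. The signs of $c-|b|$ and $\tilde c-|\tilde b|$ are constant on $M$ and agree on $\mho$. Therefore $c=\tilde c$ and $b\otimes b=\tilde b\otimes\tilde b$.
\end{proof}

\subsection{The density, entropy and magnetic field}

\begin{proposition}\label{fields}
For all small $f$, we have $U_f\sim\tilde U_f$ on $N'$.
\end{proposition}

\begin{proof}
We omit the subscript $f$ and put
\[
\Theta=\tilde\rho/\rho,\qquad\varpi=\tilde p-\Theta p .
\]
By \eqref{kin}, $D_tp=-\rho c^2\Div v$. Lemma \ref{identity} therefore gives $D_t\Theta=D_t\varpi=0$ on $N'$. It also shows that the stresses in \eqref{stress} are related by $\tilde{\mathsf T}=\Theta\mathsf T+\varpi I$. The two momentum equations give $\Div\tilde{\mathsf T}=\Theta\Div\mathsf T$, that is,
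\begin{equation}\label{grad}
\nabla\varpi+\mathsf T\nabla\Theta=0.
\end{equation}

Let $S_{ij}=\p_jv_i$. Then $D_t\nabla\Theta=-S^T\nabla\Theta$, and likewise for $\varpi$. Applying $D_t$ to \eqref{grad} gives
\[
(D_t\mathsf T+S^T\mathsf T-\mathsf TS^T)\nabla\Theta=0.
\]
Since $D_tB=SB-(\tr S)B$, this is the identity
\begin{equation}\label{alg}
\mathsf R(U,S)\nabla\Theta=0,
\end{equation}
where
\[
\mathsf R(U,S)=\big(B\cdot SB-(\rho c^2+|B|^2)\tr S\big)I+\big(2(\tr S)B-(S+S^T)B\big)\otimes B.
\]
It holds for all small forces, so we may differentiate it in $f$.

Let $y\in N'$ and $\xi\in\Xi$ be such that $\gamma_{y,\xi}$ and its twin are simple, and differentiate in the direction $g_\lambda$ of Lemma \ref{launch}. Since $\Phi_f=\mathrm{id}$, the twin passes through $y$ with the same covector. At $y$ the two responses are bounded, and
\[
\nabla u=i\lambda C\,r\otimes\xi+O(1),\qquad
\nabla\tilde u=i\lambda\tilde C\,\tilde r\otimes\xi+O(1),\qquad C\ne0.
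\]
By Lemma \ref{identity}, the responses have the same velocity component, and $a$ and $h$ are the same for both backgrounds. Hence $C=\tilde C$. Now $\dot\Theta/\Theta=\dot{\tilde\rho}/\tilde\rho-\dot\rho/\rho$, so \eqref{eigvec} shows that $\nabla\dot\Theta(y)=O(1)$. The only term of order $\lambda$ in the derivative of \eqref{alg} thus comes from $S$, and
\[
\mathsf R\big(U,a(\xi)\otimes\xi\big)\nabla\Theta=0\quad\text{at }y.
\]

For almost every $y$ this holds for an open set of $\xi\in S^2$, and hence for all $\xi\in S^2$ by analyticity. Choose $\xi\perp B$. Then $a(\xi)=h^2\xi$, and
\[
\big(2B\otimes B-(\rho c^2+|B|^2)I\big)\nabla\Theta=0.
\]
The eigenvalues of this matrix are $-\rho(c^2+|b|^2)$ and $\rho(|b|^2-c^2)$, and neither is zero. So $\nabla\Theta=0$ on $N'$, and $\nabla\varpi=0$ by \eqref{grad}.

Each time slice of $N'$ is connected and meets $\gamma$, where $\Theta=1$ and $\varpi=0$. Thus $\rho=\tilde\rho$ and $p=\tilde p$ on $N'$. Lemma \ref{identity} gives $B\otimes B=\tilde B\otimes\tilde B$, and $p_s\ne0$ gives $s=\tilde s$.
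\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
The set $N$ does not depend on $t'$. Choose $t'$ so close to $t_1$ that $y_1$ lies in the interior of the cone of Lemma \ref{localuniq} with base $N\cap\{t=t'\}$. By Proposition \ref{fields} and continuity, $U_f\sim\tilde U_f$ on this base for all small $f$. By Lemma \ref{localuniq} the same holds in the cone, so the flows match at $y_1$. This also completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
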